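# The planar limit of the $\mathcal N=2$ **E**-theory at arbitrary charge: uniform expansion and Borel summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study extremal correlators and the sphere free energy of the planar $\mathcal N=2$ **E** theory for arbitrary operator charge $k$ and 't Hooft coupling $\lambda$. These observables are given by Bessel determinants. Their large $\lambda$ expansion is known at fixed $k$, where it is not Borel summable. We derive a different expansion, in powers of $1/(k+\sqrt\lambda)$, whose coefficients are explicit polynomials in alternating sums of plane-wave frequencies. We prove that it holds to all orders, uniformly in $k$ and $\lambda$. We then prove that it is Borel summable along the positive real axis. Its Borel sum gives the exact determinant for every $k$ and $\lambda$, with no non-perturbative terms to be added.

## 1 Introduction and summary of results

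Few observables of four-dimensional gauge theories can be followed from weak to strong coupling. The **E** theory provides several. It is the $\mathcal N=2$ $\mathrm{SU}(N)$ theory with one symmetric and one antisymmetric hypermultiplet, and it is dual to an orientifold of AdS$_5\times S^5$.

Let $1+\Delta_k(\lambda)$ be the planar two-point function of the twisted operator $\mathrm{tr}\,\varphi^{2k+1}$ divided by its $\mathcal N=4$ value. Let $\mathcal F$ be the difference of the $S^4$ free energies of the two theories. Localization [2–4] gives
$$
1+\Delta_k=\frac{Z_{2k+1}}{Z_{2k-1}},\qquad \mathcal F=\tfrac12\log Z_1, \tag{1.1}
$$
where
$$
Z_n=\det_{p,q\ge1}\Big[\delta_{pq}+2\sqrt{(n+2p)(n+2q)}\int_0^\infty\frac{dx}{x}\,\frac{J_{n+2p}(x)J_{n+2q}(x)}{\sinh^2(\pi x/\sqrt\lambda)}\Big]. \tag{1.2}
$$
We allow $n$ to be any positive real number.

Bobev, De Smet and Zhang [1] conjectured the first terms of the large $\lambda$ expansions of $\Delta_k$, $\mathcal F$ and the three-point functions from numerical data. Beccaria, Korchemsky and Tseytlin [4] showed how to compute $\Delta_k$ and $\mathcal F$ to any order, building on [5]. The three-point functions were treated in [6].

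These series have two limitations. They hold at fixed $k$, and their terms cease to decrease when $k\sim\sqrt\lambda$. They are also not Borel summable and must be completed by powers of $e^{-\sqrt\lambda}$. Those corrections were computed in [4,7], and the form of the full transseries was conjectured in [8]. The limit with $k/\sqrt\lambda$ fixed was examined in [4], starting from the fixed $k$ series, and from the string side in [9]. It is the analogue of the large bridge limit of the octagon [5,10].

Here we give an expansion that has neither limitation. Define
$$
\Lambda=n+\sqrt\lambda,\qquad E_y=\sqrt{n^2+\lambda y^2/4}\,.
$$
For $L\in 2\mathbb N+\frac12$ let
$$
\langle f\rangle_L=2\sum_{1\le j<L}(-1)^{j-1}f(j)+f(L),\qquad \langle f\rangle=\lim_{L\to\infty}\langle f\rangle_L . \tag{1.3}
$$
For the functions below, $\langle f\rangle$ is the Abel sum of $2\sum_{j\ge1}(-1)^{j-1}f(j)$. Set
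$$
P_m=\langle E_y^{-m}\rangle,\qquad S_0=\langle E_y-n\log(n+E_y)\rangle,\qquad S_1=-\tfrac12\langle\!\langle\log(E_y+E_{y'})\rangle\!\rangle ,
$$
where the double bracket acts on both $y$ and $y'$. Define $\tau$ by
$$
Z_n=\frac{2^n\,\Gamma(n+1)}{\sqrt\pi}\;e^{S_0+S_1}\,\tau . \tag{1.4}
$$
Give $P_j$ weight $j$ and $n$ weight $-1$. A monomial of weight $m$ is then $O(\Lambda^{-m})$.

**Theorem 1 (uniform expansion).** *There are polynomials $\tau_m$ of weight $m$ in $n^2,P_1,P_2,\dots$, given by (3.15), with the following property. For every $M$,*
$$
\tau=1+\sum_{m=1}^M\tau_m+O(\Lambda^{-M-1})\qquad\text{as }\Lambda\to\infty, \tag{1.5}
$$
*uniformly in $n>0$ and $\lambda>0$. If $1+\sum\tau_m=\exp\sum F_m$ as formal series, with $F_m$ of weight $m$, then*
$$
\begin{aligned}
F_1&=\frac{P_1}{8}-n^2\Big(\frac{P_1^3}{6}+\frac{P_3}{24}\Big),\\
F_2&=\frac{P_1^2}{16}-n^2\Big(\frac{P_1^4}{8}+\frac{P_1P_3}{4}\Big)+n^4\Big(\frac{P_1^3P_3}{6}+\frac{P_3^2}{48}+\frac{P_1P_5}{8}\Big).
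\end{aligned}\tag{1.6}
$$

**Theorem 2 (Borel summation).** *Let $n>0$ and $\lambda>0$ be arbitrary. The series $B(t)=\sum_{m\ge1}\tau_m t^{m-1}/(m-1)!$ converges near $t=0$ and continues analytically to the region $\mathrm{dist}(t,\mathbb R_+)<\pi n$. On $\mathbb R_+$ it is $O(e^{\epsilon t})$ for every $\epsilon>0$, and*
$$
\tau=1+\int_0^\infty dt\,e^{-t}B(t). \tag{1.7}
$$

For the two-point function, Theorem 1 gives, with $n=2k$,
$$
\begin{aligned}
1+\Delta_k=8k(2k+1)\exp\Big[&-2\langle\log(n+E_y)\rangle-nP_1^2-\tfrac23nP_1^3-\tfrac1{12}nP_3\\
&+n^3\big(P_1^2P_3+\tfrac14P_5\big)+O(k\Lambda^{-4})\Big].
\end{aligned}\tag{1.8}
$$
This single formula covers fixed $k$ at strong coupling, the double scaling limit, and large $k$ at any coupling. Equation (5.3) is its counterpart for three-point functions.

We claim no novelty for the fixed $k$ coefficients, which we recover with error estimates, or for the leading term of the double scaling limit. To our knowledge the uniform all-order expansion and its Borel summability are new.

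Section 2 recalls the matrix model. Section 3 proves both theorems and (1.8). Sections 4 and 5 treat the free energy and the three-point functions, and Section 6 lists open questions. The appendices contain the estimates on alternating sums and on Bessel functions.

## 2 The matrix model and Bessel determinants

At large $N$ the twisted sector of the matrix model is Gaussian, with quadratic form $1-\mathsf X$, where
$$
\mathsf X_{kl}=-8(-1)^{k+l}\sqrt{(2k+1)(2l+1)}\int_0^\infty\frac{dt\;e^t}{t(e^t-1)^2}\,J_{2k+1}\Big(\frac{t\sqrt\lambda}{2\pi}\Big)J_{2l+1}\Big(\frac{t\sqrt\lambda}{2\pi}\Big).
$$
We take from [2,3] that
$$
\mathcal F=\tfrac12\log\det(1-\mathsf X),\qquad 1+\Delta_k=\frac{\det\mathsf D_{(k)}}{\det\mathsf D_{(k-1)}},
$$
where $\mathsf D_{(k)}$ is the upper left $k\times k$ block of $(1-\mathsf X)^{-1}$. Rescaling $t$ gives $\det(1-\mathsf X)=Z_1$. Jacobi's identity for minors gives $\det\mathsf D_{(k)}=Z_{2k+1}/Z_1$. This is (1.1).

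We use the operator form of $Z_n$ [4,5]. Put
$$
\ell=n+1,\qquad \kappa=\sqrt\lambda/2,\qquad H=-\partial_t^2-t^{-1}\partial_t+\ell^2t^{-2}\quad\text{on }L^2(\mathbb R_+,t\,dt),
$$
and let $\Pi$ be the restriction to $(0,1)$. The Hankel transform of order $\ell$ turns $H$ into multiplication by $x^2$. It maps the range of $\Pi$ onto the space with orthonormal basis $\sqrt{2(n+2p)}\,J_{n+2p}(x)/x$, $p\ge1$. Hence
$$
Z_n=Z[\sigma]\equiv\det\big(\Pi\,\sigma(\sqrt H)\,\Pi\big),\qquad\sigma(x)=\coth^2\frac{\pi x}{2\kappa}, \tag{2.1}
$$
with the determinant taken on $(0,1)$. Writing $\Pi f(\sqrt H)\Pi$ as an integral of rank one operators gives the trace norm bound
$$
\|\Pi f(\sqrt H)\Pi\|_1\le C_\ell\int_0^\infty dx\,|f(x)|\min(x^{2\ell+1},1). \tag{2.2}
$$
So $Z[\sigma]$ is continuous in $\sigma$ for the norm on the right.

## 3 Twisted correlators

We approximate $\sigma$ by the rational functions
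$$
\sigma_L(x)=\exp\Big\langle\log\Big(1+\frac{\kappa^2y^2}{x^2}\Big)\Big\rangle_L=\frac{\prod_{i=0}^r(x^2+a_i^2)}{x^2\prod_{j=1}^r(x^2+b_j^2)},\qquad r=L-\tfrac12. \tag{3.1}
$$
Here $a/\kappa=(1,1,3,3,\dots,r-1,r-1,L)$ and $b/\kappa=(2,2,\dots,r,r)$. By (2.2) and (A.5), $Z[\sigma_L]\to Z_n$. We will compute $Z[\sigma_L]$ exactly and prove estimates that are uniform in $L$.

### 3.1 Rational symbols

First take
$$
\sigma=\prod_{i=0}^r\frac{x^2+a_i^2}{x^2+b_i^2}=1+\sum_j\frac{c_j}{x^2+b_j^2},
$$
with all $a_i,b_j$ positive and distinct. Let $\phi_a(t)=I_\ell(at)$, and let $H_D$ be $H$ on $(0,1)$ with a Dirichlet condition at $t=1$.

The Green's function of $H+b^2$ is $I_\ell(bt_<)K_\ell(bt_>)$. That of $H_D+b^2$ differs from it by a multiple of $\phi_b(t)\phi_b(t')$. Therefore $\Pi\sigma(\sqrt H)\Pi-\sigma(\sqrt{H_D})$ has its range in the span of the $\phi_{b_j}$.

Solve $(H+b^2)f=\phi_a$ on $(0,1)$, once with $f'(1)K_\ell(b)=bK_\ell'(b)f(1)$ and once with $f(1)=0$. Since $\sigma(ia_i)=0$, this gives
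$$
\Pi\sigma(\sqrt H)\Pi\,\phi_{a_i}=\sum_jc_j\,G_\ell(a_i,b_j)\,\phi_{b_j},\qquad
\sigma(\sqrt{H_D})\,\phi_{a_i}=\sum_j\frac{c_j\,I_\ell(a_i)\,\phi_{b_j}}{I_\ell(b_j)(a_i^2-b_j^2)},
$$
where
$$
G_\ell(a,b)=\frac{aI_\ell'(a)K_\ell(b)-bK_\ell'(b)I_\ell(a)}{a^2-b^2}.
$$
Thus $\sigma(\sqrt{H_D})^{-1}\Pi\sigma(\sqrt H)\Pi-1$ has its range in the span of the $\phi_{a_i}$, and we can compute the determinant on that span. The product formula for $I_\ell$ gives $\det\sigma(\sqrt{H_D})=\prod_i(b_i/a_i)^\ell I_\ell(a_i)/I_\ell(b_i)$. Altogether,
$$
Z[\sigma]=\frac{\det\big[(b_j/a_i)^\ell\,G_\ell(a_i,b_j)\big]}{\det\big[(a_i^2-b_j^2)^{-1}\big]}. \tag{3.2}
$$
This is a Bessel version of Day's formula for rational Toeplitz symbols [11] and of the formulas for ratios of characteristic polynomials [12]. The symbol $1+a^2/x^2$ was solved in [13].

Now let $b_0\to0$. The first column of the numerator tends to $2^n\Gamma(n+1)a_i^{-n-2}I_n(a_i)$. The Bessel recursions give
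$$
\frac ab\,G_{n+1}(a,b)=G_n(a,b)+\frac1b\,I_n(a)K_{n+1}(b),
$$
and a column operation removes the last term. For a symbol of the form (3.1) we obtain
$$
Z[\sigma_L]=2^n\Gamma(n+1)\Big(\frac{\prod b_j}{\prod a_i}\Big)^{n}\,
\frac{\det\big[I_n(a_i)\,\big|\,G_n(a_i,b_j)\big]}{\det\big[1\,\big|\,(a_i^2-b_j^2)^{-1}\big]}. \tag{3.3}
$$
The bar separates the first column from the columns $j=1,\dots,r$. Coinciding points are understood as limits.

Next we extract the Debye exponentials. With $E=\sqrt{n^2+x^2}$ and $\eta=E+n\log\frac{x}{n+E}$, define $U,V,\tilde U,\tilde V$ as functions of $E$ by
$$
\big(I_n(x),\,xI_n'(x)\big)=\frac{e^{\eta}}{\sqrt{2\pi E}}\,\big(U,\,EV\big),\qquad
\big(K_n(x),\,-xK_n'(x)\big)=\sqrt{\frac{\pi}{2E}}\,e^{-\eta}\,\big(\tilde U,\,E\tilde V\big). \tag{3.4}
$$
The Wronskian identity reads $V\tilde U+\tilde VU=2$. Writing $\alpha=E(a)$ and $\beta=E(b)$, we have
$$
G_n(a,b)=\frac{e^{\eta(a)-\eta(b)}}{2\sqrt{\alpha\beta}}\,\mathcal K(\alpha,\beta),\qquad
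\mathcal K(u,v)=\frac{uV(u)\tilde U(v)+v\tilde V(v)U(u)}{u^2-v^2}. \tag{3.5}
$$
Let $S_0^L$, $S_1^L$ and $P_m^L$ be defined with $\langle\cdot\rangle_L$ in place of $\langle\cdot\rangle$. Cauchy's determinant formula gives
$$
\frac{\det[1\,|\,(\alpha_i-\beta_j)^{-1}]}{\det[1\,|\,(\alpha_i^2-\beta_j^2)^{-1}]}
=\frac{\prod_{i,j}(\alpha_i+\beta_j)}{\prod_{i<i'}(\alpha_i+\alpha_{i'})\prod_{j<j'}(\beta_j+\beta_{j'})}
=e^{S_1^L}\prod_i\sqrt{2\alpha_i}\,\prod_j\sqrt{2\beta_j}.
$$
Hence (3.3) takes exactly the form (1.4), with $S_0^L$, $S_1^L$ and
$$
\tau^L=\frac{\det[U(\alpha_i)\,|\,\mathcal K(\alpha_i,\beta_j)]}{\det[1\,|\,(\alpha_i-\beta_j)^{-1}]}. \tag{3.6}
$$
The sums $S_0^L$ and $S_1^L$ converge (Appendix A), so $\tau^L\to\tau$.

### 3.2 A Fredholm series

Define
$$
\Phi(w)=\frac{\prod_i(w-\alpha_i)}{\prod_j(w-\beta_j)},\qquad R(u,v)=\mathcal K(u,v)-\frac1{u-v},\qquad Q(u,v)=R(u,v)+\frac{U(u)-1}{v}.
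$$
Explicitly,
$$
(u^2-v^2)\,Q=\mathcal N(u,v)\equiv u\big(V(u)\tilde U(v)-1\big)+v\big(\tilde V(v)-1\big)U(u)+\frac{u^2}{v}\big(U(u)-1\big). \tag{3.7}
$$
The Wronskian identity gives $\mathcal N(v,v)=0$, so $Q$ is regular at $u=v$.

Let $\gamma_j$ be the residue of $\Phi$ at $\beta_j$. The function
$$
\frac{\Phi(w)}{\Phi'(\alpha_i)(w-\alpha_i)}=\frac1{\Phi'(\alpha_i)}\Big[1+\sum_j\frac{\gamma_j}{(\beta_j-\alpha_i)(w-\beta_j)}\Big] \tag{3.8}
$$
equals $\delta_{ii'}$ at $w=\alpha_{i'}$. Its coefficients therefore form the $i$-th column of the inverse of the matrix in the denominator of (3.6). It follows that
$$
\tau^L=\det\Big[\delta_{i'i}+\frac{\Psi(\alpha_{i'},\alpha_i)}{\Phi'(\alpha_i)}\Big],\qquad
\Psi(u,\alpha_i)=U(u)-1+\sum_j\frac{\gamma_jR(u,\beta_j)}{\beta_j-\alpha_i}.
$$

We parametrize points by $z=x/\kappa$, and write $z_u,z_v,z_w$ for the values that correspond to $E=u,v,w$. Let $\Gamma$ be a counterclockwise contour in $\mathrm{Re}\,z>0$ around $[1,L]$, and let $\Gamma'$ be another that encloses $\Gamma$. Using (3.8) at $w=0$, we see that $\Psi(u,\alpha_i)$ is the value at $w=\alpha_i$ of
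$$
\Psi(u,w)=-\big(U(u)-1\big)\frac{\Phi(0)}{w}+\oint_{\Gamma'}\frac{dv}{2\pi i}\,\frac{\Phi(v)\,Q(u,v)}{v-w}. \tag{3.9}
$$
This function is analytic in $u$ and $w$ inside $\Gamma'$. Expanding the determinant in principal minors and applying the residue theorem gives
$$
\tau^L=1+\sum_{m\ge1}\frac1{m!}\oint_{\Gamma^m}\det_{1\le p,q\le m}\big[\Psi(w_p,w_q)\big]\prod_{p=1}^m d\mu(w_p),\qquad d\mu=\frac{dw}{2\pi i\,\Phi(w)}. \tag{3.10}
$$
Both sides remain continuous when points merge, so (3.10) holds for the double zeros and poles of (3.1).

Finally,
$$
\Phi(w)=\kappa^2z_w^2\,\sigma_L(i\kappa z_w)\,e^{-\langle\log(w+E_y)\rangle_L}. \tag{3.11}
$$
On the contours chosen below, (A.4) and (A.6) then give, uniformly in $L$,
$$
|\Phi(w)|\asymp\frac{\kappa^2|z_w|^2}{|w|},\qquad|\Phi(0)|\asymp\Lambda,\qquad|d\mu|\asymp\frac{|dz|}{|z|}. \tag{3.12}
$$

### 3.3 The uniform expansion: proof of Theorem 1

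In this subsection $\Lambda$ is large, and all constants are independent of $n$, $\lambda$ and $L$. Take $\Gamma$ and $\Gamma'$ to be the boundaries of the triangles
$$
\{|\arg(z-\tfrac12)|\le\tfrac\pi{12},\ \mathrm{Re}\,z\le2L\},\qquad\{|\arg(z-\tfrac14)|\le\tfrac\pi6,\ \mathrm{Re}\,z\le4L\}.
$$
On and inside them, $|\arg E|\le\pi/6$ and $|E|\asymp n+\kappa|z|\ge c\Lambda$.

By (3.11), $\sigma_L/\Phi$ is analytic inside $\Gamma$. We may therefore replace $d\mu$ in (3.10) by $(1-\sigma_L)\,d\mu$. By (A.7) this measure is $O(|dz|/|z|^3)$, so its total variation is bounded.

**Truncating the kernel.** Appendix B gives the uniform expansions
$$
U\sim\sum_m U_m(E),\qquad V\sim\sum_m V_m(E),\qquad\tilde U\sim\sum_m U_m(-E),\qquad\tilde V\sim\sum_m V_m(-E).
$$
Here $U_0=V_0=1$, and $U_m$, $V_m$ are $E^{-m}$ times polynomials in $n^2/E^2$. A superscript $(M)$ will denote truncation at total order $M$ in these expansions.

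The Wronskian identity holds order by order, so $\mathcal N^{(M)}(v,v)=0$. From (3.7),
$$
\mathcal N-\mathcal N^{(M)}=O\big(\Lambda^{-M}(1+|u|/|v|)\big).
$$
If $|u-v|\ge|v|/4$, then $|u^2-v^2|\ge c(|u|+|v|)^2$. Otherwise we apply the maximum principle in $u$ on the disc $|u-v|\le|v|/4$, where the expansions of $U$ and $V$ still hold. In both cases
$$
Q-Q^{(M)}=O\big(\Lambda^{-M}|v|^{-2}\big). \tag{3.13}
$$

For $w\in\Gamma$ and $v\in\Gamma'$ we have
$$
|v-w|=\frac{\kappa^2|z_v^2-z_w^2|}{|v+w|}\ge c\,\frac{\kappa^2|z_v|^2}{|v|}.
$$
With (3.12) this gives $|\Phi(v)/(v-w)|\le C$. Moreover $\oint_{\Gamma'}|dv|/|v|^2\le C/\Lambda$. Inserting (3.13) in (3.9), we find on $\Gamma\times\Gamma$ that
$$
\Psi=O(\Lambda^{-1}),\qquad\Psi-\Psi^{(M)}=O(\Lambda^{-M-1}).
$$
The first bound is the case $M=0$ of the second.

By Hadamard's inequality, replacing $\Psi$ by $\Psi^{(M)}$ changes the $m$-th term of (3.10) by at most $C^m m^{m/2+1}\Lambda^{-M-1}/m!$. Summing over $m$, it changes $\tau^L$ by $O(\Lambda^{-M-1})$.

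**Evaluating the truncated series.** Let $R_m$ be the term of order $m$ in $R$. The product $(u^2-v^2)R_m$ is a Laurent polynomial of degree at most one in each variable. It vanishes at $u=v$ by the Wronskian identity, and at $u=-v$ by (3.5). Hence $R_m$ is a polynomial in $1/u$ and $1/v$ that is divisible by $1/(uv)$. Write
$$
\sum_{m\ge1}R_m(u,v)=\sum_{p,q\ge0}\mathsf R_{pq}\,u^{-p-1}v^{-q-1}. \tag{3.14}
$$
Letting $v\to\infty$ in (3.5) gives $U(u)-1\sim-\sum_p\mathsf R_{p0}u^{-p-1}$.

Define $e_i$ and $h_i$ by
$$
\sum_i e_i(-w)^i=\Big(\sum_i h_iw^i\Big)^{-1}=\exp\Big(-\sum_{m\ge1}\frac{P_mw^m}{m}\Big).
$$
With $P_m^L$ in place of $P_m$, this series is $\Phi(w)/\Phi(0)$. For the truncated kernel all integrands are rational, and we can contract the contours onto the origin. Equation (3.9) becomes
$$
\Psi^{(M)}(u,w)=\Phi(0)\sum_{p,q}\mathsf R^{(M)}_{pq}\,u^{-p-1}\sum_{i=0}^q(-1)^ie_i\,w^{i-q-1}.
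$$
This kernel has finite rank, and (3.10) with the original measure $d\mu$ becomes $\det(1+\mathsf R^{(M)}\mathsf H)$, with $\mathsf H$ as below. We accordingly define the $\tau_m$ by
$$
1+\sum_{m\ge1}\tau_m=\det(1+\mathsf R\mathsf H),\qquad\mathsf H_{qp}=-\sum_{i=0}^q(-1)^ie_i\,h_{p+q+1-i}. \tag{3.15}
$$

Each factor $R_m$ contributes weight $m$. So every $\tau_m$ is a finite sum, and $\det(1+\mathsf R^{(M)}\mathsf H)$ is a polynomial that agrees with (3.15) through weight $M$. Its remaining terms are $O(\Lambda^{-M-1})$ by (A.3). Letting $L\to\infty$ proves (1.5).

**The first coefficients.** Write $\bar u=1/u$ and $\bar v=1/v$. The Debye polynomials in (B.2) give
$$
\begin{aligned}
R_1&=\frac{\bar u\bar v}{24}\big[-3+n^2(5\bar u^2-7\bar u\bar v+5\bar v^2)\big],\\
R_2&=\frac{\bar u\bar v(\bar v-\bar u)}{1152}\big[81-42n^2(11\bar u^2-\bar u\bar v+11\bar v^2)\\
&\hspace{3cm}+35n^4(11\bar u^4-2\bar u^3\bar v+9\bar u^2\bar v^2-2\bar u\bar v^3+11\bar v^4)\big].
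\end{aligned}
$$
Let $\mathsf R_1,\mathsf R_2$ be the corresponding matrices. Then $F_1=\mathrm{tr}\,\mathsf R_1\mathsf H$ and $F_2=\mathrm{tr}\,\mathsf R_2\mathsf H-\frac12\mathrm{tr}(\mathsf R_1\mathsf H)^2$, which evaluate to (1.6). $\square$

Up to sign, $\mathsf H_{qp}$ is a hook Schur function, and (3.15) is the familiar form of a KP tau function. Determinants of Bessel functions like (3.3) also define the generalized Brézin–Gross–Witten model [14].

### 3.4 Borel summation: proof of Theorem 2

Fix $\nu=n/\kappa>0$ and let $\kappa$ vary. By homogeneity, $\tau_m$ is $\kappa^{-m}$ times a function of $\nu$. The series (3.10) is unchanged if we divide $u,v,w$ by $\kappa$, and we do so. Then $|w|\asymp|z_w|$, and $\Phi$ and $d\mu$ do not depend on $\kappa$. Constants may now depend on $\nu$, but not on $L$.

Choose $0<\delta<\pi\nu$ and let $\Sigma=\{s:\mathrm{dist}(s,\mathbb R_+)<\delta\}$. We write $f=O_{\mathcal B}(g)$ if
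$$
f(\kappa)=\int_0^\infty ds\,e^{-\kappa s}\hat f(s)\quad\text{for all }\kappa>0,
$$
where $\hat f$ is analytic in $\Sigma$ and $|\hat f(s)|\le C_\epsilon\,g\,e^{\epsilon|s|}$ for every $\epsilon>0$. Products correspond to convolutions along segments in the convex set $\Sigma$. Hence $O_{\mathcal B}(g)\,O_{\mathcal B}(g')=O_{\mathcal B}(gg')$.

Appendix C shows that on a half-strip $\{\mathrm{Re}\,z\ge\frac12,\ |\mathrm{Im}\,z|\le2\delta'\}$, with $\delta'$ small enough,
$$
A-1=O_{\mathcal B}(|z|^{-1}),\qquad\partial_zA=O_{\mathcal B}(|z|^{-2})\qquad\text{for }A=U,V,\tilde U,\tilde V. \tag{3.16}
$$
Take $\Gamma$ and $\Gamma'$ to be the boundaries of the $\delta'$- and $2\delta'$-neighbourhoods of $[1,L]$.

From (3.7) and (3.16), $\mathcal N=O_{\mathcal B}(1+|u|/|v|)$. When $|z_u|$ and $|z_v|$ are within a factor of two of each other, we also have $\partial_{z_u}\mathcal N=O_{\mathcal B}(|v|^{-1})$. In that range $\mathcal N(v,v)=0$ gives $\mathcal N=O_{\mathcal B}(|z_u-z_v|/|v|)$. Since $u^2-v^2=z_u^2-z_v^2$, in all cases
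$$
Q=O_{\mathcal B}(|v|^{-2}).
$$
Now $|\Phi(v)|\asymp|v|$ and $\oint_{\Gamma'}|dv|/(|v||v-w|)\le C|w|^{-1/2}$. So on $\Gamma\times\Gamma$,
$$
\Psi(u,w)=O_{\mathcal B}(|w|^{-1/2}),\qquad\text{while}\qquad\oint_\Gamma|w|^{-1/2}\,|d\mu|\le C.
$$

Each term of a determinant contains one entry from each row. The Borel transform of the $m$-th term of (3.10) is therefore
$$
\frac{s^{m-1}}{m!}\int d\theta\oint_{\Gamma^m}\det\big[\hat\Psi(w_p,w_q;\,s\theta_p)\big]\prod_pd\mu(w_p).
$$
Here $\theta$ runs over the simplex $\theta_p\ge0$, $\sum\theta_p=1$, which has volume $1/(m-1)!$. Extract $|w_q|^{-1/2}$ from each column and apply Hadamard's inequality to the rows. This bounds the expression by
$$
e^{\epsilon|s|}\,\frac{C_\epsilon^m\,m^{m/2}\,|s|^{m-1}}{m!\,(m-1)!}.
$$
The sum over $m$ of the fractions is an entire series in $|s|$ of order $2/3$. Hence $\tau^L-1=O_{\mathcal B}(1)$, uniformly in $L$.

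By Montel's theorem, the Borel transforms converge in $\Sigma$ along a subsequence. Dominated convergence then gives $\tau-1=O_{\mathcal B}(1)$. By Watson's lemma and Theorem 1, the Taylor coefficients of the Borel transform at $s=0$ are $\kappa^m\tau_m/(m-1)!$. Since $\delta<\pi\nu$ was arbitrary, the substitution $t=\kappa s$ proves Theorem 2. $\square$

### 3.5 The expansion of $\Delta_k$

Differentiating under the brackets gives
$$
\partial_nS_0=-\langle\log(n+E_y)\rangle,\qquad\partial_n^2S_0=-P_1,\qquad\partial_nS_1=-\tfrac n2P_1^2,\qquad\partial_nP_m=-mnP_{m+2}.
$$
In particular, each derivative of a polynomial raises its weight by one.

Apply Theorem 1 with $M=3$ at $n\pm1$, where $n=2k$, and use Taylor's formula:
$$
\log\frac{Z_{n+1}}{Z_{n-1}}=\log\big(4n(n+1)\big)+2\partial_n(S_0+S_1+F_1)+\tfrac13\partial_n^3S_0+O(k\Lambda^{-4}).
$$
The omitted derivatives are odd in $n$ and have weight at least three, which gives the stated error. Substituting (1.6) yields (1.8).

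At fixed $k$ we expand in $n^2/\lambda$, using
$$
\langle\log y\rangle=-\log\frac\pi2,\qquad P_1\big|_{n=0}=\frac{4\log2}{\sqrt\lambda},\qquad P_3\big|_{n=0}=\frac{12\,\zeta(3)}{\lambda^{3/2}}. \tag{3.17}
$$
The result is
$$
1+\Delta_k=\frac{8\pi^2k(2k+1)}{\lambda}\Big(1-\frac{4\log2}{\sqrt\lambda}\Big)^{4k}\Big[1+\frac{2k(16k^2-1)\,\zeta(3)}{\lambda^{3/2}}+O(\lambda^{-2})\Big].
$$
This proves the three-term conjecture of [1] and agrees with [4].

In the opposite limit $\lambda\to0$ we have $P_m=n^{-m}$, so $F_1=-1/(12n)$ and $F_2=0$. These terms cancel the corrections to Stirling's formula in (1.4), as required by $Z_n=1$.

## 4 Free energy $\mathcal F$ and untwisted correlators

Setting $n=1$ in Theorem 2 gives, for every $\lambda>0$,
$$
\mathcal F=\frac12\Big[\log\frac2{\sqrt\pi}+S_0+S_1+\log\Big(1+\int_0^\infty dt\,e^{-t}B(t)\Big)\Big]_{n=1}. \tag{4.1}
$$

To compare with earlier results, put $\varepsilon=4\log2/\sqrt\lambda$. At $n=1$,
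$$
\begin{aligned}
S_0&=\frac{\sqrt\lambda}4-\log\frac{\sqrt\lambda}\pi-\frac\varepsilon2+O(\lambda^{-3/2}),\\
S_1&=-\frac12\log\frac{\sqrt\lambda}2-\frac12\langle\!\langle\log(y+y')\rangle\!\rangle-\frac{\varepsilon^2}4+O(\lambda^{-2}),\\
\log\tau&=\frac\varepsilon8+\frac{\varepsilon^2}{16}+O(\lambda^{-3/2}).
\end{aligned}
$$
The double bracket is the Abel sum
$$
4\sum_{j\ge2}(-1)^j(j-1)\log j=-\tfrac43\log2-12\zeta'(-1)-2\log\tfrac\pi2.
$$
Hence
$$
\mathcal F=\frac{\sqrt\lambda}8-\frac38\log\frac\lambda{\lambda_0}-\frac{3\log2}{4\sqrt\lambda}-\frac{3\log^22}{2\lambda}+O(\lambda^{-3/2}),\qquad\lambda_0=2^{14/9}\pi^2e^{8\zeta'(-1)}, \tag{4.2}
$$
in agreement with [1,4].

The $1/N^2$ corrections to the untwisted two-point functions and to the circular Wilson loop are [2,3]
$$
\delta_k=-2k\big[(2k^2-1)\lambda\partial_\lambda+(\lambda\partial_\lambda)^2\big]\mathcal F,\qquad\Delta q=-\tfrac14\lambda^2\partial_\lambda\mathcal F,
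$$
so they too are determined by (4.1).

Their expansions follow by differentiating that of $\mathcal F$ term by term. To justify this, note that $\sigma\ge1$, so the operator in (2.1) has an inverse of norm at most one. By (2.2), every derivative $(\lambda\partial_\lambda)^j\mathcal F$ then grows at most like a power of $\lambda$. The expansion of $\mathcal F$ holds to all orders by Theorem 1. It remains to apply $\|f'\|_\infty^2\le C\|f\|_\infty(\|f\|_\infty+\|f''\|_\infty)$ to the remainders on unit intervals of $\log\lambda$.

## 5 Three point functions

Let $1+\Delta_{m,m'}$ be the planar correlator of $\mathrm{tr}\,\varphi^m$, $\mathrm{tr}\,\varphi^{m'}$ and $\mathrm{tr}\,\bar\varphi^{m+m'}$, divided by its $\mathcal N=4$ value. We use two known identities.

First, these correlators factorize, and the factors obey a Ward identity [6,15]:
$$
1+\Delta_{2k+1,2l+1}=\rho_k\rho_l,\qquad1+\Delta_{2k,2l+1}=\rho_l\rho_{k+l},\qquad\rho_k^2=\Big(1+\frac{\lambda\partial_\lambda}{2k+1}\Big)(1+\Delta_k). \tag{5.1}
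$$
Reference [6] states the Ward identity for the $\mathbb Z_2$ quiver, whose odd twisted sector has the same matrix $\mathsf X$.

Second, the determinants satisfy a Toda-like equation (see [16]):
$$
\lambda\partial_\lambda\log\frac{Z_{n+1}}{Z_{n-1}}=(n+1)\Big(\frac{Z_n^2}{Z_{n+1}Z_{n-1}}-1\Big). \tag{5.2}
$$

Together they give $\rho_k=Z_{2k}/Z_{2k-1}$. By Theorem 2, every three-point function is thus an explicit factor times a ratio of Borel sums. Repeating the argument of Section 3.5 about the midpoint $n=2k-\frac12$ gives
$$
\begin{aligned}
\rho_k=4k\exp\Big[&-\langle\log(n+E_y)\rangle-\tfrac12nP_1^2-\tfrac13nP_1^3-\tfrac16nP_3\\
&+n^3\big(\tfrac12P_1^2P_3+\tfrac18P_5\big)+O(k\Lambda^{-4})\Big],
\end{aligned}\tag{5.3}
$$
uniformly in $k$ and $\lambda$. At fixed $k$ this reduces to
$$
\rho_k=\frac{4\pi k}{\sqrt\lambda}\Big(1-\frac{4\log2}{\sqrt\lambda}\Big)^{n}\Big[1+\frac{2(n^3-n)\,\zeta(3)}{\lambda^{3/2}}+O(\lambda^{-2})\Big].
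$$
Inserted in (5.1), this reproduces the four terms proposed for the three-point functions in [1].

## 6 Discussion

Theorem 2 does not conflict with the Borel singularities found at fixed charge [4,7]. The mechanism is visible for a single Bessel function. The Borel transform of the Debye series of $I_n(\kappa j)$ is singular at $t=2\eta\pm i\pi n$, away from the real axis. For $n\ll\sqrt\lambda$ these points are close to $j\sqrt\lambda\pm i\pi n$. The fixed charge series expands in $n/\sqrt\lambda$, which moves both onto the real axis. Keeping the frequencies $E_j$ unexpanded avoids this.

We have not proved the fixed charge transseries conjectured in [8]. Nor have we treated the individual matrix elements $\mathsf D_{kl}$ conjectured in [1], which the observables above do not require.

For even and odd $j$, the $E_j$ have the form of the integer and half-integer moded string frequencies in the twisted sector of a plane-wave orbifold [17]. It would be interesting to obtain $S_0$, $S_1$ and $F_1$ from the light-cone string.

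## A Alternating sums

Let $\Xi(y)=\int_{1/2}^y\mathrm{sign}(\sin\pi y')\,dy'$. This triangle wave satisfies $|\Xi|\le\frac12$ and $\Xi(L)=0$, and it has a bounded primitive. From (1.3),
$$
\langle f\rangle_L=f(1)+\int_1^L\Xi'f'\,dy=f(1)-\tfrac12f'(1)-\int_1^L\Xi f''\,dy. \tag{A.1}
$$
One more integration by parts shows that, on any interval,
$$
\Big|\int\Xi f''\,dy\Big|\le C\Big(\sup|f''|+\int|f'''|\,dy\Big). \tag{A.2}
$$

We have $0\le E_y'\le E_y/y$ and $0\le E_y''\le E_y/y^2$. At fixed $n$ and $\lambda$ we also have $E_y''=O(y^{-3})$. Hence $f''$ is integrable for the functions that define $P_m$ and $S_0$. Likewise $\partial_y^2\partial_{y'}^2\log(E_y+E_{y'})=O\big((yy')^{-2}\big)$. So all the limits in Section 1 exist. Applying the same formulas to $e^{-\epsilon y}f$ identifies them with Abel sums.

Since $E_1\asymp\Lambda$, (A.1) also gives, uniformly in $n$, $\lambda$ and $L$,
$$
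|P_m^L|\le C_m\Lambda^{-m}, \tag{A.3}
$$
$$
\big|\langle\log(w+E_y)\rangle_L-\log(w+E_1)\big|\le C\qquad(\mathrm{Re}\,w\ge0). \tag{A.4}
$$

The product formulas for $\sinh$ and $\cosh$, together with Wallis' formula, show that $\sigma_L\to\sigma$ pointwise. Applying (A.2) on $[L,\infty)$ then gives, for real $x$,
$$
|\sigma_L(x)/\sigma(x)-1|\le\frac{C}{L^2+x^2/\kappa^2}. \tag{A.5}
$$

Finally take $f=\log(1-y^2/z^2)$, for which $|f''|\le|y-z|^{-2}+|y+z|^{-2}$. Let $\mathrm{Re}\,z\ge\frac14$. Equations (A.1) and (A.2) give, uniformly in $L$,
$$
|\sigma_L(i\kappa z)|\asymp1\qquad\text{if }\mathrm{dist}(z,[1,L])\ge\delta', \tag{A.6}
$$
$$
\sigma_L(i\kappa z)-1=O(|z|^{-2})\qquad\text{if }|z-y|\ge c(|z|+y)\text{ for all }y\in[1,L]. \tag{A.7}
$$

## B Uniform Debye expansions

We need the Debye expansions with $|E|$, rather than $n$, as the large parameter. Start from the standard integrals of $e^{\pm(x\cosh t-nt)}$ for $I_n$ and $K_n$, and shift $t=\log\frac{n+E}x+s$. With $\varphi(s)=E(\cosh s-1)+n(\sinh s-s)$, this gives
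$$
U=\frac1i\sqrt{\frac E{2\pi}}\int_{\mathcal C}e^{\varphi}\,ds,\qquad\tilde U=\sqrt{\frac E{2\pi}}\int_{-\infty}^\infty e^{-\varphi}\,ds. \tag{B.1}
$$
The contour $\mathcal C$ joins $\infty-i\pi$, $-i\pi$, $i\pi$ and $\infty+i\pi$ by straight lines. For $V$ and $\tilde V$, insert the factor $\cosh s+(n/E)\sinh s$.

On the vertical part of $\mathcal C$, where $s=i\theta$, we have $\mathrm{Re}\,\varphi=-(1-\cos\theta)\,\mathrm{Re}\,E$. On the horizontal parts, $\mathrm{Re}\,\varphi\le-(1+\cosh\mathrm{Re}\,s)\,\mathrm{Re}\,E$. So $U$ and $V$ are analytic in $E$ on the domain $|\arg E|\le\pi/3$, $|E|\ge n/2$.

For $\tilde U$ and $\tilde V$ take $|\arg x|\le\pi/6$. Then $\mathrm{Re}\,E\ge n$, and for real $s$,
$$
\mathrm{Re}\,\varphi\ge\big(e^{-|s|}-1+|s|\big)\,\mathrm{Re}\,E.
$$

In each case $s=0$ is the only maximum on the contour and is nondegenerate. The parameters $n/E$ and $\arg E$ range over compact sets. Laplace's method therefore gives the expansions used in Section 3.3, with remainder $O(|E|^{-M-1})$ after order $M$, uniformly in $n$. The coefficients are the Debye polynomials [18, §10.41]. With $b=n^2/E^2$,
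$$
\begin{aligned}
U_1&=\frac{3-5b}{24E},&U_2&=\frac{81-462b+385b^2}{1152E^2},\\
V_1&=\frac{-9+7b}{24E},&V_2&=\frac{-135+594b-455b^2}{1152E^2}.
\end{aligned}\tag{B.2}
$$

## C The Debye expansions in the Borel plane

The Borel summability of Liouville–Green expansions is due to Dunster, Lutz and Schäfke [19]. We give the argument here because we need the decay in (3.16).

Let $w=\sqrt{\nu^2+z^2}$ and $\xi=\eta/\kappa=w+\nu\log\frac z{\nu+w}$. The functions $\sqrt w\,I_n(\kappa z)$ and $\sqrt w\,K_n(\kappa z)$ solve
$$
\partial_\xi^2f=(\kappa^2+\psi)f,\qquad\psi=\frac{z^2(4\nu^2-z^2)}{4w^6}.
$$
The map $z\mapsto\xi$ is conformal on $\mathrm{Re}\,z>0$, and its image contains the strip $|\mathrm{Im}\,\xi|<\pi\nu/2$. Fix $\delta_0$ with $\delta/2<\delta_0<\pi\nu/2$. On $|\mathrm{Im}\,\xi|\le\delta_0$ we have $|\psi|\le C(1+|\mathrm{Re}\,\xi|)^{-2}$.

Consider the solutions $e^{\pm\kappa\xi}h_\pm$ with $h_\pm\to1$ as $\xi\to\mp\infty$. They obey
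$$
h_\pm(\xi)=1+\int_0^\infty dy\int_0^\infty ds'\,e^{-2\kappa s'}(\psi h_\pm)\big(\xi\mp(y+s')\big).
$$
Iterating, we find that $h_\pm-1$ is the Laplace transform of
$$
\hat h_\pm(\xi,s)=\sum_{p\ge1}\frac{s^{p-1}}{2^p}\int d\theta\int_{\mathbb R_+^p}dy\,\prod_{i=1}^p\psi\Big(\xi\mp\sum_{l\le i}\big(y_l+\tfrac12s\theta_l\big)\Big), \tag{C.1}
$$
with $\theta$ in the simplex. Each term is analytic for $s\in\Sigma$ and $|\mathrm{Im}\,\xi|<\delta_0-\delta/2$.

If $\mathrm{Re}\,s\ge0$, the real parts of the arguments of $\psi$ are ordered, so the $y$ integral is at most $C^p/p!$. On the bounded remainder of $\Sigma$ it is at most $C^p$. Hence $|\hat h_\pm|\le Ce^{C\sqrt{|s|}}$, that is, $h_\pm-1=O_{\mathcal B}(1)$.

Up to sign, the Borel transform of $\partial_\xi h_\pm$ is (C.1) with $y_1=0$ and no $y_1$ integral. Its first factor is at most $C(1+|s|)^2(1+|\xi|)^{-2}$. Therefore
$$
\partial_\xi h_\pm=O_{\mathcal B}\big((1+|\xi|)^{-2}\big). \tag{C.2}
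$$

Matching the behaviour at $z\to\infty$ and at $z\to0$ gives
$$
\tilde U=h_-,\qquad U=\frac{h_+}{\Gamma^*(n)},\qquad\Gamma^*(n)=\frac{\Gamma(n+1)\,e^n}{n^n\sqrt{2\pi n}}.
$$
By Binet's formula, $\log\Gamma^*(\nu\kappa)$ has a Borel transform that is analytic and bounded in $\Sigma$. Its $m$-th convolution power is at most $C^m|s|^{m-1}/(m-1)!$. Summing the exponential series gives $1/\Gamma^*=1+O_{\mathcal B}(1)$.

Both $U$ and $\tilde U$ tend to $1$ as $\xi\to+\infty$. Integrating (C.2) from $+\infty$ therefore proves (3.16) for them on a thin half-strip, where $1+|\xi|\asymp|z|$. Finally,
$$
V=U+\frac1\kappa\Big(\partial_\xi U-\frac{z^2}{2w^3}U\Big),\qquad\tilde V=\tilde U-\frac1\kappa\Big(\partial_\xi\tilde U-\frac{z^2}{2w^3}\tilde U\Big).
$$
Since $1/\kappa=O_{\mathcal B}(1)$, Cauchy's estimate on a thinner half-strip gives (3.16) for $V$ and $\tilde V$.

## References

1. N. Bobev, P.-J. De Smet and X. Zhang, arXiv:2207.12843.
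2. M. Beccaria, M. Billò, M. Frau, A. Lerda and A. Pini, arXiv:2105.15113.
3. M. Beccaria, G. V. Dunne and A. A. Tseytlin, arXiv:2104.12625.
4. M. Beccaria, G. P. Korchemsky and A. A. Tseytlin, arXiv:2207.11475.
5. A. V. Belitsky and G. P. Korchemsky, arXiv:2006.01831.
6. M. Billò, M. Frau, A. Lerda, A. Pini and P. Vallarino, arXiv:2211.11795.
7. Z. Bajnok, B. Boldis and G. P. Korchemsky, arXiv:2403.13050 and arXiv:2409.17227.
8. Z. Bajnok, B. Boldis and D. le Plat, arXiv:2509.20302.
9. T. Skrzypek and A. A. Tseytlin, arXiv:2312.13850.
10. T. Bargheer, F. Coronado and P. Vieira, arXiv:1909.04077.
11. K. M. Day, Trans. Amer. Math. Soc. 206 (1975) 224.
12. Y. V. Fyodorov and E. Strahov, J. Phys. A 36 (2003) 3203.
13. M. Beccaria, G. P. Korchemsky and A. A. Tseytlin, arXiv:2303.16305.
14. A. Mironov, A. Morozov and G. W. Semenoff, arXiv:hep-th/9404005; A. Alexandrov, arXiv:1608.01627.
15. M. Billò, M. Frau, A. Lerda, A. Pini and P. Vallarino, arXiv:2202.06990.
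16. G. P. Korchemsky and A. Testa, arXiv:2501.17223.
17. M. Alishahiha and M. M. Sheikh-Jabbari, arXiv:hep-th/0203018; S. G. Naculich, H. J. Schnitzer and N. Wyllard, arXiv:hep-th/0206094.
18. NIST Digital Library of Mathematical Functions, Chapter 10.
19. T. M. Dunster, D. A. Lutz and R. Schäfke, Proc. R. Soc. Lond. A 440 (1993) 37.
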